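\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\La}{\mathcal L}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Lyapunov's criterion for semigroups without resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of the asymptotic behavior of a $C_0$-semigroup is determined by the eigenvalues of its generator. If the resolvent is Hilbert--Schmidt, or $2$-summing on an arbitrary Banach space, then a dense subspace of orbits has complete asymptotic expansions in eigenmodes. Hence Lyapunov's criterion holds on that subspace, with no assumption on the growth of the semigroup or the resolvent. The exponent $2$ is sharp: for each $p>2$ there is a generator with empty spectrum and resolvent in the Schatten class $\mathcal S^p$ all of whose nonzero orbits grow exponentially.

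For polynomially bounded semigroups with a Weyl-type bound we characterize polynomial stability by the location of the eigenvalues. We also determine exactly which rates of resolvent growth force a possibly unbounded semigroup to have decaying orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, so that $u(t)=T(t)x$ solves
\begin{equation}\label{eq:ACP}
u'(t)+Au(t)=0\quad(t\ge0),\qquad u(0)=x.
\end{equation}
When $X$ is finite dimensional, each solution is a sum of eigenmodes, and therefore
\begin{equation}\label{eq:Lyap}
\omega(x):=\limsup_{t\to\infty}\frac{\log\|T(t)x\|}{t}\le s(-A):=\sup\{-\Real\mu\mid\mu\in\sigma(A)\}.
\end{equation}
This is Lyapunov's criterion. In infinite dimensions it fails, even on Hilbert spaces \cite{HP,Zabczyk} and even for perturbed wave equations \cite{Renardy94}.

The established remedy is to work with the norm of the resolvent $R(\lambda,A)=(\lambda-A)^{-1}$ instead of the spectrum. Uniform resolvent bounds give exponential decay, by the Gearhart--Pr\"uss theorem and its Banach space versions \cite{ABHN,WW}. For bounded semigroups, growing bounds give decay rates for classical solutions \cite{BD,BT,RSS,CST}. For general semigroups, polynomial resolvent growth implies polynomial decay of smooth orbits. This was proved in \cite{BEPS}. Rozendaal and Veraar \cite{RV} obtained better rates, depending on the geometry of $X$, by means of $(L^p,L^q)$ Fourier multipliers, and their rates were refined in \cite{SC,DRV}.

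All these theorems take a resolvent estimate as input, and in applications that estimate tends to be the hard part. Two other pieces of information are often easier to come by: the position of the eigenvalues, and the degree of compactness of the embedding $D(A)\subseteq X$. We show that these two suffice for a large part of stability theory, and that our conditions are sharp.

Our main result imposes no growth condition at all. We write $P_\mu$ for the Riesz projection of an eigenvalue $\mu$, and we recall that on Hilbert spaces the $2$-summing operators are the Hilbert--Schmidt operators.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, and suppose that $A$ has $2$-summing resolvent. Then there is a dense subspace $X_0\subseteq X$ with the following property. For all $x\in X_0$ and $b\in\R$, only finitely many $\mu\in\sigma(A)$ with $\Real\mu\le b$ satisfy $P_\mu x\ne0$, and
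\begin{equation}\label{eq:expansion}
\Big\|T(t)x-\sum_{\Real\mu\le b}T(t)P_\mu x\Big\|=O(e^{-bt})\qquad(t\to\infty).
\end{equation}
In particular, \eqref{eq:Lyap} holds for all $x\in X_0$.
\item For each $p>2$ there is a $C_0$-semigroup on a Hilbert space such that $\sigma(A)=\varnothing$, the resolvent of $A$ belongs to $\mathcal S^p$, and
\[
\lim_{t\to\infty}t^{-1}\log\|T(t)x\|=1\qquad\text{for every }x\ne0.
\]
\end{enumerate}
\end{theorem}

The hypothesis in (1) concerns only the domain of $A$. For example, it holds if $X=L^q(\Omega)$, with $q\in[1,\infty)$ and $\Omega\subseteq\R^D$ a bounded smooth domain, and $D(A)\subseteq W^{s,q}(\Omega)$ for some $s>D/2$. This includes first order systems on an interval and second order equations in dimension at most three. In contrast with \cite{WW,RV}, the geometry of $X$ plays no role. The subspace $X_0$ depends on $A$, and in general it cannot contain all smooth vectors (Example \ref{ex:smooth}).

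As a consequence, if the resolvent is $2$-summing then the root vectors of $A$ are complete exactly when the adjoint semigroup has no nonzero superexponentially decaying orbit (Corollary \ref{cor:complete}). The link between completeness and such \emph{small solutions} comes from the theory of delay equations \cite{Henry}. The closest earlier work that we know of is by Verduyn Lunel \cite{VL}, who treats resolvents which are quotients of entire functions of exponential type; see also \cite{KVL}. The classical completeness theorems for Hilbert--Schmidt resolvents \cite[Section XI.6]{DuS} require resolvent bounds on rays which divide the plane into small sectors. A semigroup generator need not have any such ray in one half-plane.

If the semigroup grows at most polynomially, then the eigenvalues control all smooth orbits, and any Weyl exponent is allowed. Call the semigroup \emph{polynomially stable} if $\|T(t)(1+A)^{-l}\|=O(t^{-\rho})$ for some $l\in\N$ and $\rho>0$. We denote the approximation numbers of an operator $S$ by $a_m(S)$.

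\begin{theorem}\label{thm:poly}
Let $-A$ generate a polynomially bounded $C_0$-semigroup on a Banach space $X$, and suppose that $a_m((1+A)^{-1})=O(m^{-1/d})$ for some $d>0$. Then the semigroup is polynomially stable if and only if there are $c>0$ and $\beta\ge0$ such that
\begin{equation}\label{eq:eig}
\Real\mu\ge c(1+|\mu|)^{-\beta}\qquad(\mu\in\sigma(A)).
\end{equation}
If the semigroup is bounded and $X$ is a Hilbert space, then \eqref{eq:eig} implies
\begin{equation}\label{eq:rate}
\|T(t)A^{-1}\|=O(t^{-1/(\beta+d)}).
\end{equation}
The exponent in \eqref{eq:rate} is optimal for all $\beta\ge0$ and $d>0$.
\end{theorem}

For normal generators, polynomial stability was characterized by the spectrum in \cite{BEPS}. Theorem \ref{thm:poly} needs neither normality nor a basis of eigenvectors. Its proof adapts the semiclassical maximum principle of Tang and Zworski \cite{TZ} (see also \cite{Stefanov}), and a related inequality for matrices is due to Davies and Simon \cite{DS}. No weaker decay of the approximation numbers suffices, even for contraction semigroups with a spectral gap (Example \ref{ex:blocks}).

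Finally, \cite[Section 4.7.1]{RV} leaves open what decay can be derived for unbounded semigroups when the resolvent grows, for instance, exponentially. Under exponential growth there may be none whatsoever, and the dividing line is a condition of Denjoy--Carleman type.

\begin{theorem}\label{thm:DC}
Let $M:[0,\infty)\to[1,\infty)$ be nondecreasing, and consider the condition
\begin{equation}\label{eq:M}
\overline{\C_-}\subseteq\rho(A),\qquad\|R(\lambda,A)\|\lesssim M(|\Imag\lambda|)\quad(\lambda\in\overline{\C_-}).
\end{equation}
\begin{enumerate}
\item If $\int_1^\infty s^{-2}\log M(s)\ud s<\infty$, then for every $C_0$-semigroup on a Banach space which satisfies \eqref{eq:M}, one has $T(t)x\to0$ for a dense set of $x$.
\item If the integral diverges, then there is a $C_0$-semigroup on a Hilbert space which satisfies \eqref{eq:M} and for which $\omega(x)\ge1$ for every $x\neq0$.
\end{enumerate}
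\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. Fredholm determinants only bound a Hilbert--Schmidt resolvent by about $\exp(|\lambda|^2)$, and no nonzero bounded holomorphic function on a half-plane decays fast enough to cancel this. However, the resolvent of a generator is bounded on a half-plane. A harmonic measure estimate then gains one power of $|\lambda|$, on average along each vertical line. This is just enough to make the logarithmic integral of the resolvent converge, and so the resolvent can be tamed by an outer function and a Blaschke product. Regularization under a logarithmic integral condition is a classical device, used for instance in the spectral theory of Lyubich and Matsaev \cite{LM}. The point here is that the condition holds automatically.

Section \ref{sec:prelim} collects tools from operator theory and function theory, and Section \ref{sec:res} contains our two resolvent estimates. Theorems \ref{thm:main}, \ref{thm:poly} and \ref{thm:DC} are proved in Sections \ref{sec:exp}, \ref{sec:poly} and \ref{sec:DC}, together with the examples which show that they are sharp.

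\subsection{Notation}
Banach spaces are complex and nonzero, and $\C_\pm=\{\lambda\mid\pm\Real\lambda>0\}$. We abbreviate $R(\lambda)=R(\lambda,A)$. Poles are always repeated according to their order. We set $\log^\pm s=\max(\pm\log s,0)$, and $f\lesssim g$ means that $f\le Cg$ for a constant $C$ which does not depend on the displayed variables. The Fourier transform is $\mathcal Ff(\xi)=\int_\R e^{-i\xi t}f(t)\ud t$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operator ideals and determinants}

An operator $S\in\La(X,Y)$ is \emph{$2$-summing} if
\[
\sum_j\|Sx_j\|^2\le C^2\sup_{\|x^*\|\le1}\sum_j|\langle x_j,x^*\rangle|^2
\]
for all finite sequences $(x_j)_j$ in $X$. The least such $C$ is $\pi_2(S)$. We use the following facts from \cite[Chapters 2 and 4]{DJT}.
\begin{itemize}
\item The $2$-summing operators form a Banach operator ideal, which on Hilbert spaces is the Hilbert--Schmidt class.
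\item Each $2$-summing $K\in\La(X)$ can be written as $K=UV$, where $H$ is a Hilbert space, $V:X\to H$ is $2$-summing and $U\in\La(H,X)$.
\item If $F$ has rank $n$, then $\pi_2(F)\le\sqrt n\|F\|$.
\end{itemize}
The approximation numbers are $a_m(S)=\inf\{\|S-F\|\mid\operatorname{rank}F<m\}$. On Hilbert spaces they are the singular values. By the third fact and a dyadic decomposition, $S$ is $2$-summing if $a_m(S)=O(m^{-1/d})$ for some $d<2$. The embedding $W^{s,q}(\Omega)\subseteq L^q(\Omega)$ from the introduction has this property with $d=D/s$. By the resolvent identity, if one resolvent operator of $A$ is $2$-summing then all of them are.

For $G\in\La(X)$ of rank at most $n$, the determinant $\det(1+G)$ is the product of $1+\nu$ over the nonzero eigenvalues $\nu$ of $G$, counted with multiplicity. If $F$ has finite rank and $W(\cdot)$ is holomorphic, then $\det(1+W(\cdot)F)$ is holomorphic. For $1+G$ invertible one has
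\begin{equation}\label{eq:detB}
|\det(1+G)|\le(1+\|G\|)^n,\qquad\|\det(1+G)(1+G)^{-1}\|\le2(2+\|G\|)^{n+1}.
\end{equation}
The first bound is clear. The second follows from it and from the identity
\[
\det(1+G+\langle\cdot,x^*\rangle x)=\det(1+G)\big(1+\langle(1+G)^{-1}x,x^*\rangle\big).
\]
On Hilbert spaces one has the finer estimates \cite[Section IV.1 and Theorem V.5.1]{GK}
\begin{equation}\label{eq:detH}
\max\big(|\det(1+G)|,\ \|\det(1+G)(1+G)^{-1}\|\big)\le\prod_{j}(1+a_j(G)).
\end{equation}

\subsection{Meromorphic functions}

For Hardy spaces, Blaschke products and outer functions we refer to \cite{Garnett}. Recall that a nonzero function $f$ in the Hardy space $H^2$ of the upper or lower half-plane satisfies
\begin{equation}\label{eq:logint}
\int_\R\frac{\log^-|f(s)|}{1+s^2}\ud s<\infty.
\end{equation}
Recall also that $\log\|f\|$ is subharmonic if $f$ is holomorphic with values in a Banach space.

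Both of our resolvent estimates come from the next lemma, a form of the Poisson--Jensen inequality for a half-disc. What matters is the factor $\Real z/r$ in \eqref{eq:half}.

\begin{lemma}\label{lem:half}
Let $r>0$, $v\ge0$ and $L\ge1$. On a neighborhood of the disc $\{|z|\le4r\}$, let $\Delta$ be a scalar holomorphic function and $f$ a Banach space valued meromorphic function such that $\Delta f$ is holomorphic. Suppose that:
\begin{enumerate}
\item $|\Delta|\le e^v$ and $\|\Delta f\|\le e^v$ on this disc;
\item $|\Delta(z_0)|\ge1$ for some $z_0$ with $|z_0|\le r$;
\item $\|f\|\le L$ on the segment $i[-4r,4r]$.
\end{enumerate}
Let $z_1,\dots,z_N$ be the poles of $f$ in $\C_+\cap\{|z|\le3r\}$. Then $N\le6v$, and for an absolute constant $C$,
\begin{equation}\label{eq:half}
\log\|f(z)\|\le\log L+Cv\frac{\Real z}{r}+\sum_{j=1}^N\log\Big|\frac{z+\overline{z_j}}{z-z_j}\Big|\qquad(z\in\C_+,\ |z|\le r).
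\end{equation}
\end{lemma}

\begin{proof}
We may take $r=1$. The $z_j$ are zeros of $\Delta$, and the corresponding Blaschke factors for the disc of radius $4$ have modulus at most $16/19$ at $z_0$. The maximum principle gives $1\le e^v(16/19)^N$, whence $N\le6v$.

Choose $\varrho\in[2,3]$ such that $\Delta$ has no zeros on $\{|\zeta|=\varrho\}$, and let
\[
P(z,\zeta)=\frac{\varrho^2-|z|^2}{|\zeta-z|^2}.
\]
Then $1/3\le P(z_0,\zeta)\le3$ on that circle. The Poisson integral of $\log|\Delta|$ at $z_0$ is at least $\log|\Delta(z_0)|\ge0$, so
\begin{equation}\label{eq:logminus}
\frac1{2\pi}\int_0^{2\pi}\log^-|\Delta(\varrho e^{i\vartheta})|\ud\vartheta\le9v.
\end{equation}
Set $B(z)=\prod_j(z-z_j)/(z+\overline{z_j})$. The function $u=\log\|Bf\|-\log L$ is subharmonic near the closure of the half-disc $\C_+\cap\{|z|<\varrho\}$. It is nonpositive on the diameter and at most $v+\log^-|\Delta|$ on the arc. By reflection, harmonic measure for the half-disc at $z$ has density
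\[
P(z,\zeta)-P(-\overline z,\zeta)=\frac{4(\varrho^2-|z|^2)\Real\zeta\,\Real z}{|\zeta-z|^2|\zeta+\overline z|^2}
\]
on the arc, with respect to $\mathrm d\vartheta/2\pi$. For $|z|\le1$ this is at most $108\Real z$. Hence $u(z)\le1080\,v\Real z$ by \eqref{eq:logminus}, which is \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $b\ge1$ and $\eps\in(0,1)$, and let $k:\R\to[0,\infty]$ be measurable with $\int_\R k(s)(1+s^2)^{-1}\ud s<\infty$. Then there are $\xi_0>0$ and $g\in H^\infty(\C_+)$ with $|g|\le1$, $g(1)>1-\eps$ and
\[
|g(\sigma+i\xi)|\le\exp\Big(-\int_{\xi-1}^{\xi+1}k(s)\ud s\Big)\qquad(1\le\sigma\le b,\ |\xi|\ge\xi_0).
\]
\end{lemma}

\begin{proof}
Let $g$ be the outer function with $g(1)>0$ and
\[
\log|g(is)|=-2\pi b\,k(s)\mathbf 1_{\{|s|\ge\xi_0-1\}}.
\]
The Poisson kernel $\sigma/(\pi(\sigma^2+(s-\xi)^2))$ is at least $1/(2\pi b)$ for $1\le\sigma\le b$ and $|s-\xi|\le1$. This gives the estimate. Moreover, $\log g(1)=-2b\int_{|s|\ge\xi_0-1}k(s)(1+s^2)^{-1}\ud s$ tends to zero as $\xi_0\to\infty$.
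\end{proof}

\subsection{Regularizing operators}

After adding a real constant to $A$ one can always arrange that
\begin{equation}\label{eq:norm}
\|T(t)\|\lesssim e^{-2t}\qquad(t\ge0).
\end{equation}
Then $\sigma(A)\subseteq\{\Real\lambda\ge2\}$, and $R$ is bounded on $\{\Real\lambda\le1\}$. Let $\Gamma_\sigma$ be the line $\Real\lambda=\sigma$, oriented downwards. For $\phi\in H^\infty(\C_+)$ set
\[
Q_\phi:=\frac1{2\pi i}\int_{\Gamma_1}\frac{\phi(\lambda)}{\lambda^2}R(\lambda)\ud\lambda\in\La(X).
\]
This operator commutes with the semigroup and the resolvent. The following properties belong to the half-plane functional calculus \cite{BHM}; we include the short proofs.

\begin{lemma}\label{lem:Q}
Suppose that \eqref{eq:norm} holds, and let $\phi\in H^\infty(\C_+)$ and $t\ge0$.
\begin{enumerate}
\item If $\phi_n\in H^\infty(\C_+)$, $|\phi_n|\le1$ and $\phi_n(1)\to1$, then $Q_{\phi_n}\to A^{-2}$ in $\La(X)$. In particular, the union of the ranges of the $Q_{\phi_n}$ is dense.
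\item $T(t)Q_\phi=\frac1{2\pi i}\int_{\Gamma_1}e^{-t\lambda}\phi(\lambda)\lambda^{-2}R(\lambda)\ud\lambda$.
\item If $\mu$ is a pole of $R$, then $T(t)P_\mu Q_\phi=\Res_{\lambda=\mu}\,e^{-t\lambda}\phi(\lambda)\lambda^{-2}R(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closing the contour to the left gives $Q_1=-R'(0)=A^{-2}$. In (1), Montel's theorem and the maximum principle show that $\phi_n\to1$ pointwise, so dominated convergence applies. The range of $A^{-2}$ is dense.

For (2), use
\[
T(t)R(\lambda)=e^{-t\lambda}R(\lambda)+\int_0^te^{-(t-s)\lambda}T(s)\ud s.
\]
The last term is holomorphic and bounded for $\Real\lambda\ge1$, so it does not contribute to the contour integral.

For (3), multiply (2) by $P_\mu$. Since $P_\mu R(\lambda)$ is the principal part of $R$ at $\mu$, it remains to close the contour to the right.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

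\subsection{An integral estimate}

The following proposition is the core of the article.

\begin{proposition}\label{prop:int}
Suppose that \eqref{eq:norm} holds and that $A^{-1}$ is $2$-summing. Then $A$ has compact resolvent, the poles $\lambda_j$ of $R$ satisfy $\sum_j|\lambda_j|^{-2}<\infty$, and for each $b>0$,
\begin{equation}\label{eq:int}
\sup_{0<\sigma\le b}\int_\R\frac{\log^+\|R(\sigma+i\xi)\|}{1+\xi^2}\ud\xi<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Write $K:=A^{-1}=UV$, with $V:X\to H$ a $2$-summing operator into a Hilbert space. Then $S:=VU$ is Hilbert--Schmidt, so $K^2=USV$ is compact. Hence
\[
n(n+A)^{-1}K=n(1-n(n+A)^{-1})K^2
\]
is compact for $n\in\N$. It differs from $K$ by $-(n+A)^{-1}$, which tends to zero in norm. So $K$ is compact, and $R$ is meromorphic on $\C$. Moreover,
\begin{equation}\label{eq:RS}
R(\lambda)=-K(1-\lambda K)^{-1}=-U(1-\lambda S)^{-1}V.
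\end{equation}

Let $s_j=a_j(S)$, and define the nondecreasing function
\[
w(r):=\sum_{j:\,8rs_j>1}\log(1+8rs_j)\qquad(r>0).
\]
Substituting $y=8rs_j$ in each term, we find
\[
\int_0^\infty\frac{w(r)}{r^3}\ud r=64\sum_js_j^2\int_1^\infty\frac{\log(1+y)}{y^3}\ud y<\infty.
\]
Therefore
\begin{equation}\label{eq:dyadic}
\sum_{l\ge0}4^{-l}w(2^l)<\infty.
\end{equation}

Fix $r\ge1$. Split $S=S_0+F$, where $F$ consists of the terms of the singular value decomposition with $8rs_j>1$. Then $\|S_0\|\le1/(8r)$. For $|\lambda|<8r$ we can write
\[
1-\lambda S=(1-\lambda S_0)(1+G(\lambda)),\qquad G(\lambda):=-\lambda(1-\lambda S_0)^{-1}F.
\]
Let $\Delta(\lambda):=\det(1+G(\lambda))$, so that $\Delta(0)=1$. For $|\lambda|\le4r$ one has $\|(1-\lambda S_0)^{-1}\|\le2$ and $a_j(G(\lambda))\le8r\,a_j(F)$. By \eqref{eq:detH} and \eqref{eq:RS}, on this disc
\[
|\Delta|\le e^{w(r)},\qquad\|\Delta R\|\le2\|U\|\|V\|e^{w(r)}.
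\]
In particular, the singularities of $\Delta R$ are removable. Thus Lemma \ref{lem:half} applies to $f=R$, with $z_0=0$, with $v=w(r)+\log^+(2\|U\|\|V\|)$, and with $L$ independent of $r$.

It follows that $R$ has at most $6v$ poles in $\{|\lambda|\le3r\}$. Together with \eqref{eq:dyadic} this gives $\sum_j|\lambda_j|^{-2}<\infty$.

Next let $0<\sigma\le b$ and $r\ge2b$. For $z_j\in\C_+$ one has
\[
\int_\R\log\Big|\frac{\sigma+i\xi+\overline{z_j}}{\sigma+i\xi-z_j}\Big|\ud\xi=2\pi\min(\sigma,\Real z_j)\le2\pi b.
\]
All terms on the right-hand side of \eqref{eq:half} are nonnegative. Integrating that inequality, we obtain
\[
\int_{-r/2}^{r/2}\log^+\|R(\sigma+i\xi)\|\ud\xi\le r\log L+Cbv+12\pi bv\lesssim r+w(r),
\]
with a constant independent of $r$ and $\sigma$. Now take $r=2^l$, multiply by $4^{-l}$ and sum over all large $l$. By \eqref{eq:dyadic}, this proves \eqref{eq:int}.
\end{proof}

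\subsection{A pointwise estimate}

For polynomially bounded semigroups we apply Lemma \ref{lem:half} at unit scale. Define the \emph{local multiplicity}
\[
n(\xi):=\min\{\operatorname{rank}F\mid\|R(-1+i\xi)-F\|\le\tfrac1{16}\}\qquad(\xi\in\R).
\]

\begin{proposition}\label{prop:point}
Suppose that $\|T(t)\|\lesssim(1+t)^{k-1}$ for some $k\ge1$, and that $a_m((1+A)^{-1})\to0$. Then for all $\lambda\in\rho(A)$ with $-1\le\Real\lambda\le0$,
\begin{equation}\label{eq:point}
\|R(\lambda)\|\lesssim\Big(\frac{1+n(\Imag\lambda)}{\min(1,\dist(\lambda,\sigma(A)))}\Big)^{k}.
\end{equation}
If $a_m((1+A)^{-1})=O(m^{-1/d})$, then $n(\xi)\lesssim(1+|\xi|)^d$.
\end{proposition}

\begin{proof}
By taking Laplace transforms one finds a $C_0\ge1$ such that
\begin{equation}\label{eq:Kreiss}
\|R(z)\|\le C_0\max(1,|\Real z|^{-k})\qquad(z\in\C_-).
\end{equation}
Write $\lambda=\sigma+i\xi$ and $\zeta:=-1+i\xi$. The resolvent identity gives $R(\zeta)=(1-i\xi R(\zeta))R(-1)$, so
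\[
a_m(R(\zeta))\le(1+C_0|\xi|)\,a_m(R(-1)).
\]
This shows that $n:=n(\xi)$ is finite, and it proves the last statement.

Write $R(\zeta)=S_0+F$, with $\|S_0\|\le1/16$ and $F$ of rank $n$. For $|z-\zeta|\le8$,
\[
R(z)=(1+(z-\zeta)R(\zeta))^{-1}R(\zeta)=(1+G(z))^{-1}(1+(z-\zeta)S_0)^{-1}R(\zeta),
\]
where $G(z):=(z-\zeta)(1+(z-\zeta)S_0)^{-1}F$. This operator has rank at most $n$ and norm at most $16(C_0+1)$. Let $\Delta:=\det(1+G)$. Then $\Delta(\zeta)=1$. By \eqref{eq:detB}, both $|\Delta|$ and $\|\Delta R\|$ are at most $e^v$ on this disc, where $v=C_1(n+1)$ and $C_1$ depends only on $C_0$.

Set $\delta:=\min(1,\dist(\lambda,\sigma(A)))$ and $\eps:=\delta/(n+1)$. If $\sigma\le-\eps$, then \eqref{eq:point} follows from \eqref{eq:Kreiss}. Otherwise, apply Lemma \ref{lem:half} to $R$ and $\Delta$, with the origin moved to $-\eps+i\xi$ and with $r=1$, $z_0=\eps-1$ and $L=C_0\eps^{-k}$. The point $\lambda$ corresponds to $z=\sigma+\eps\in(0,\eps]$. As $z$ is real and $|z-z_j|\ge\delta$,
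\[
\Big|\frac{z+\overline{z_j}}{z-z_j}\Big|\le1+\frac{2\eps}{\delta}=1+\frac2{n+1}.
\]
Hence
\[
\log\|R(\lambda)\|\le\log L+Cv\eps+\frac{12v}{n+1}\le\log L+(C+12)C_1.\qedhere
\]
\end{proof}

\section{Exponential stability}\label{sec:exp}

\subsection{Expansions in eigenmodes}

We prove Theorem \ref{thm:main}(1) in a stronger form, with estimates in operator norm.

\begin{theorem}\label{thm:op}
Suppose that \eqref{eq:norm} holds and that $A^{-1}$ is $2$-summing. Then there are operators $Q_n\in\La(X)$, commuting with the semigroup, such that $Q_n\to A^{-2}$ in $\La(X)$ and such that the following holds for all $n\in\N$ and $b\in\R$. Only finitely many $\mu\in\sigma(A)$ with $\Real\mu\le b$ satisfy $P_\mu Q_n\ne0$, and
\begin{equation}\label{eq:op}
\Big\|T(t)Q_n-\sum_{\Real\mu\le b}T(t)P_\mu Q_n\Big\|=O(e^{-bt})\qquad(t\to\infty).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: one strip.} Let $b\ge2$ and $\eps\in(0,1)$. We construct $\phi_b\in H^\infty(\C_+)$ with $|\phi_b|\le1$ and $\phi_b(1)>1-\eps$ such that
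\begin{equation}\label{eq:tame}
\|\phi_b(\lambda)R(\lambda)\|\le1\qquad\text{for }1\le\Real\lambda\le b\text{ and }|\Imag\lambda|\text{ sufficiently large}.
\end{equation}
By Proposition \ref{prop:int}, the poles with $\Real\lambda_j\le b+1$ satisfy the Blaschke condition $\sum\Real\lambda_j/(1+|\lambda_j|^2)<\infty$. Let $B$ be the Blaschke product over those of them with $|\Imag\lambda_j|\ge\xi_1$, each factor being positive at $1$. Choose $\xi_1$ so large that $B(1)>1-\eps/2$.

By \eqref{eq:int}, the function
\[
k(s):=\int_0^{b+1}\log^+\|R(\sigma+is)\|\ud\sigma
\]
satisfies the hypothesis of Lemma \ref{lem:outer}. Let $g$ be given by that lemma, with $g(1)>1-\eps/2$.

Let $1\le\Real\lambda\le b$ and $|\Imag\lambda|>\xi_1+1$. Then $BR$ is holomorphic near the closed unit disc centered at $\lambda$. Since $\log\|BR\|$ is subharmonic and $|B|\le1$,
\[
\log\|B(\lambda)R(\lambda)\|\le\frac1\pi\iint_{|z-\lambda|<1}\log^+\|R(z)\|\le\int_{\Imag\lambda-1}^{\Imag\lambda+1}k(s)\ud s.
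\]
So $\phi_b:=gB$ satisfies \eqref{eq:tame}.

\emph{Step 2: all strips.} Fix $n\in\N$. For each integer $b\ge2$ choose $\phi_b$ as in Step 1, with $\eps=2^{-b}/n$. By Montel's theorem, a subsequence of the products $\phi_2\phi_3\cdots\phi_l$ converges locally uniformly to some $\phi\in H^\infty(\C_+)$. Then $\phi(1)\ge1-1/n$, and $|\phi|\le|\phi_b|$ for every $b$. Consequently, in each strip $1\le\Real\lambda\le b$ the function $\phi R$ has finitely many poles and is bounded outside a compact set. Let $Q_n:=Q_\phi$. By Lemma \ref{lem:Q}(1), $Q_n\to A^{-2}$.

\emph{Step 3: the expansion.} By Lemma \ref{lem:Q}(3), $P_\mu Q_n=0$ unless $\mu$ is a pole of $\phi R$. This gives the finiteness assertion. For $b<2$, \eqref{eq:op} follows from \eqref{eq:norm}. For $b\ge2$, choose $b'>b$ such that $\phi R$ has no poles with $b<\Real\lambda\le b'$. Move the contour in Lemma \ref{lem:Q}(2) to $\Gamma_{b'}$. The horizontal segments vanish in the limit because of the factor $\lambda^{-2}$, and Lemma \ref{lem:Q}(3) identifies the residues. Thus
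\[
T(t)Q_n-\sum_{\Real\mu\le b}T(t)P_\mu Q_n=\frac1{2\pi i}\int_{\Gamma_{b'}}e^{-t\lambda}\frac{\phi(\lambda)}{\lambda^2}R(\lambda)\ud\lambda=O(e^{-b't}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The statement is unaffected by adding a real constant to $A$, so we may assume \eqref{eq:norm}. Let $X_0$ be the linear span of the ranges of the $Q_n$. It is dense, and \eqref{eq:expansion} follows from \eqref{eq:op}. Each $T(t)P_\mu x$ is $e^{-\mu t}$ times a polynomial in $t$. Letting $b\to\infty$ in \eqref{eq:expansion} therefore gives $\omega(x)\le s(-A)$.
\end{proof}

\subsection{Completeness of root vectors}

Call $x^*\in X^*$ \emph{small} if $\|T(t)^*x^*\|=O(e^{-bt})$ for every $b\in\R$.

\begin{corollary}\label{cor:complete}
Let $-A$ generate a $C_0$-semigroup on a Banach space $X$, and suppose that $A$ has $2$-summing resolvent. Then the root vectors of $A$ span a dense subspace if and only if no nonzero $x^*\in X^*$ is small.
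\end{corollary}

\begin{proof}
If $x^*$ is small, then so is each $P_\mu^*x^*$. Orbits in a finite dimensional invariant subspace cannot decay superexponentially unless they vanish, so $P_\mu^*x^*=0$. Hence $x^*$ annihilates all root vectors.

Conversely, assume \eqref{eq:norm} and let $x^*\ne0$ annihilate all root vectors. Then $P_\mu^*x^*=0$ for all $\mu$, and \eqref{eq:op} shows that each $Q_n^*x^*$ is small. Since $A^{-2}$ has dense range, $Q_n^*x^*\to(A^{-2})^*x^*\ne0$. So $Q_n^*x^*\neq0$ for large $n$.
\end{proof}

\subsection{Optimality}

Like the fractional integration group of Hille and Phillips \cite[Section 23.16]{HP}, our counterexample is the boundary value of a holomorphic semigroup which decays superexponentially inside its sector. Formally, its generator is $\partial_z+iz^\gamma$ on a Hardy space.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix $\gamma\in(\frac1{p-1},1)$ and set $\theta:=(1-\gamma)\pi/2$. Let $X$ be the Hardy space $H^2$ of the upper half-plane $\Pi$, viewed as a subspace of $L^2(\R)$. With the principal branch of the power, let $\psi(z):=z^{1+\gamma}/(1+\gamma)$ on $\overline\Pi$. For $u$ in the closed sector $\Sigma:=\{0\le\arg u\le\theta\}\cup\{0\}$, define
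\[
(T(u)f)(z):=w_u(z)f(z+u),\qquad w_u(z):=e^{i(\psi(z+u)-\psi(z))}.
\]

\emph{The semigroup.} One has
\begin{equation}\label{eq:psi}
\psi(z+u)-\psi(z)=\int_0^1u(z+yu)^\gamma\ud y.
\end{equation}
The argument of the integrand lies in $[\arg u,\arg u+\gamma\pi]\subseteq[0,\pi]$. Hence $|w_u|\le1$ on $\overline\Pi$, and $T(u)$ is a contraction on $X$. Clearly $T(u)T(u')=T(u+u')$. The map $u\mapsto T(u)$ is strongly continuous on $\Sigma$, by dominated convergence and the strong continuity of translations. It is holomorphic in the interior of $\Sigma$, since it is bounded and $u\mapsto(T(u)f)(z)$ is holomorphic for all $f$ and $z$. Let $-A$ be the generator of $(T(t))_{t\ge0}$.

\emph{The spectrum.} Let $u=se^{i\theta}$ with $s>0$. Then the argument of the integrand in \eqref{eq:psi} lies in $[\theta,\pi-\theta]$. The angle between $z\in\overline\Pi$ and $u$ is at most $\pi-\theta$, so $|z+yu|\ge\sin(\theta/2)(|z|+ys)$. It follows that, for some $c>0$,
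\begin{equation}\label{eq:w}
|w_u(z)|\le\exp\big(-cs|z|^\gamma-cs^{1+\gamma}\big)\qquad(z\in\overline\Pi).
\end{equation}
In particular, $\|T(se^{i\theta})\|\le e^{-cs^{1+\gamma}}$. For $\lambda>0$, Cauchy's theorem yields
\begin{equation}\label{eq:rot}
(\lambda+A)^{-1}=\int_0^\infty e^{-\lambda t}T(t)\ud t=e^{i\theta}\int_0^\infty e^{-\lambda se^{i\theta}}T(se^{i\theta})\ud s.
\end{equation}
The right-hand side is an entire function of $\lambda$. Since the norm of a resolvent blows up at the boundary of the spectrum, $\sigma(A)=\varnothing$, and \eqref{eq:rot} holds for all $\lambda\in\C$.

\emph{The Schatten class.} For $u=se^{i\theta}$, the operator $T(u)$ is the restriction to $X$ of $w_u\mathcal F^{-1}h_u\mathcal F$, where $h_u(\xi)=e^{iu\xi}\mathbf 1_{[0,\infty)}(\xi)$. For $p\ge2$ the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} states that
\[
\|w\mathcal F^{-1}h\mathcal F\|_{\mathcal S^p}\lesssim\|w\|_{L^p(\R)}\|h\|_{L^p(\R)}.
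\]
Combined with \eqref{eq:w}, it gives
\[
\|T(se^{i\theta})\|_{\mathcal S^p}\lesssim s^{-\frac1{\gamma p}}s^{-\frac1p}e^{-cs^{1+\gamma}}\qquad(s>0).
\]
This is integrable because $p>1+1/\gamma$. By \eqref{eq:rot}, the resolvent belongs to $\mathcal S^p$.

\emph{The orbits.} For $t,y>0$ one has $|w_t(y)|=1$. Let $0\ne f\in X$. By Jensen's inequality,
\[
\|T(t)f\|^2\ge\int_t^{2t}|f(y)|^2\ud y\ge t\exp\Big(-\frac2t\int_t^{2t}\log^-|f(y)|\ud y\Big).
\]
By \eqref{eq:logint}, the last integral is $o(t^2)$. As $T(t)$ is a contraction, $t^{-1}\log\|T(t)f\|\to0$. The semigroup $(e^tT(t))_{t\ge0}$ therefore has all the required properties.
\end{proof}

The adjoint of this semigroup shows that Corollary \ref{cor:complete} also fails in $\mathcal S^p$ for $p>2$. So the threshold is exact on the scale of Schatten classes. We do not know what happens for resolvents which lie in every $\mathcal S^p$, $p>2$, but not in $\mathcal S^2$.

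The next example is a variant of those in \cite{Zabczyk,Wrobel}. It shows that $X_0$ need not contain $\bigcap_lD(A^l)$, and that polynomial boundedness cannot be dropped from Theorem \ref{thm:poly}. We write $J_n$ for the nilpotent shift on $\C^n$.

\begin{example}\label{ex:smooth}
On the Hilbert sum $\bigoplus_{j\ge1}\C^j$, let $A=\bigoplus_j(1+ie^{\sqrt j}-3J_j)$. Then $s(-A)=-1$. For large $j$, the resolvent of the $j$th block at a fixed point has norm $O(e^{-\sqrt j})$. So the resolvent of $A$ lies in $\mathcal S^p$ for every $p>0$.

Let $v_j\in\C^j$ be the unit vector with equal positive entries. Then $x=(e^{-j^{3/4}}v_j)_j$ belongs to $D(A^l)$ for all $l$. Moreover,
\[
\langle e^{3tJ_j}v_j,v_j\rangle\ge\sum_{l\ge0}\frac{(3t)^l}{l!}\Big(1-\frac lj\Big)=e^{3t}\Big(1-\frac{3t}j\Big).
\]
Taking $t=j/6$ shows that $\omega(x)\ge2$.
\end{example}

\section{Polynomial stability}\label{sec:poly}

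\subsection{Characterization by eigenvalues}

We use two known results. In both, $\alpha>0$.
\begin{itemize}
\item If $\overline{\C_-}\subseteq\rho(A)$ and $\|R(\lambda)\|\lesssim(1+|\lambda|)^\alpha$ on $\overline{\C_-}$, then $\|T(t)A^{-\tau}\|=O(t^{-\rho})$ for all $\rho\ge0$ and $\tau>(\rho+1)\alpha+1$. See \cite[Proposition 3.4]{BEPS} and \cite[Proposition 4.3]{RV}.
\item For a bounded semigroup on a Hilbert space with $i\R\subseteq\rho(A)$, one has $\|R(i\xi)\|=O(|\xi|^\alpha)$ if and only if $\|T(t)A^{-1}\|=O(t^{-1/\alpha})$. See \cite[Theorem 2.4]{BT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose that $\|T(t)(1+A)^{-l}\|\le Ct^{-\rho}$ for $t\ge1$. The resolvent is compact, so each $\mu\in\sigma(A)$ is an eigenvalue. Testing on an eigenvector gives $e^{-t\Real\mu}\le Ct^{-\rho}|1+\mu|^l$. For $t=\max(1,(eC|1+\mu|^l)^{1/\rho})$ this yields $\Real\mu\ge1/t$. So \eqref{eq:eig} holds with $\beta=l/\rho$.

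Conversely, assume \eqref{eq:eig}, and let $\|T(t)\|\lesssim(1+t)^{k-1}$. Let $-1\le\Real\lambda\le0$. Any $\mu\in\sigma(A)$ with $|\mu-\lambda|\le1$ satisfies
\[
|\mu-\lambda|\ge\Real\mu\gtrsim(1+|\lambda|)^{-\beta}.
\]
Hence Proposition \ref{prop:point} and \eqref{eq:Kreiss} give
\begin{equation}\label{eq:growth}
\|R(\lambda)\|\lesssim(1+|\lambda|)^{k(\beta+d)}\qquad(\lambda\in\overline{\C_-}).
\end{equation}
Polynomial stability follows from the first result quoted above. The second one, with $k=1$, gives \eqref{eq:rate}. Optimality is shown in Example \ref{ex:blocks}.
\end{proof}

Through \eqref{eq:growth}, all the decay rates in \cite{RV,DRV,BD} become available under the eigenvalue condition \eqref{eq:eig}.

\begin{remark}
If the local multiplicity is bounded, then the loss $d$ disappears. For example, let $A=iH+B$ on a Hilbert space, with $B$ bounded and accretive and $H$ self-adjoint with compact resolvent. Suppose that the number of eigenvalues of $H$ in intervals of length one, counted with multiplicity, is bounded. For $\zeta=-1+i\xi$ one has $\|R(\zeta)\|\le1$ and
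\[
R(\zeta)(i\xi-iH)=1+R(\zeta)(1+B)\quad\text{on }D(H).
\]
So $R(\zeta)$ has norm at most $1/16$ on the spectral subspace where $|H-\xi|>16(2+\|B\|)$. Thus $n(\xi)$ is bounded, and \eqref{eq:point} gives
\[
\frac1{\dist(i\xi,\sigma(A))}\le\|R(i\xi)\|\lesssim1+\frac1{\dist(i\xi,\sigma(A))}.
\]
In this case the eigenvalues determine the polynomial decay exponent exactly. The corresponding statement for exponential stability is due to Renardy \cite{Renardy93}.
\end{remark}

\subsection{Necessity of the hypotheses}

\begin{example}\label{ex:blocks}
Let $n_j\in\N$ and $\delta_j\in(0,1]$, and let $(\xi_j)_j\subseteq[8,\infty)$ be nondecreasing and unbounded. On $\bigoplus_j\C^{n_j}$ consider
\[
A=\bigoplus_jA_j,\qquad A_j=i\xi_j+\delta_j(1-J_{n_j}).
\]
Each $A_j$ is accretive, so $-A$ generates a contraction semigroup. Since $\|A_j-i\xi_j\|\le2$, one has $\sigma(A)=\{\delta_j+i\xi_j\}_j$ and $\|(1+A_j)^{-1}\|\le2/\xi_j$. Therefore
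\begin{equation}\label{eq:am}
a_m((1+A)^{-1})\le2/\xi_j\quad\text{if }m>n_1+\dots+n_{j-1}.
\end{equation}
Applying $(1-J_{n_j})^{-1}$ to a constant vector shows that
\begin{equation}\label{eq:lower}
\|R(i\xi_j,A_j)\|\ge\frac{n_j}{2\delta_j}.
\end{equation}

\emph{The exponent.} Take $\xi_j=2^{j+2}$, $n_j=\lceil\xi_j^d\rceil$ and $\delta_j=\xi_j^{-\beta}$. Then \eqref{eq:eig} holds, and \eqref{eq:am} gives $a_m((1+A)^{-1})=O(m^{-1/d})$. On the other hand, $\|R(i\xi_j)\|\ge\xi_j^{\beta+d}/2$. By \cite[Theorem 2.4]{BT}, the exponent in \eqref{eq:rate} cannot be improved.

\emph{The compactness assumption.} Let $(s_m)_m$ be a positive nonincreasing null sequence which is not $O(m^{-\eps})$ for any $\eps>0$. Set $m_0=0$, and choose integers $m_j\ge\max(1,2m_{j-1})$ with $m_j^{-1/j}\le s_{m_j}\le1/8$. Take
\[
n_j=m_j-m_{j-1},\qquad\xi_j=1/s_{m_j},\qquad\delta_j=1.
\]
Then $s(-A)=-1$, and $a_m((1+A)^{-1})\le2s_m$ for all $m$, by \eqref{eq:am}. By \eqref{eq:lower}, $\|R(i\xi_j,A_j)\|\ge\xi_j^{\,j}/4$.

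Suppose that the semigroup were polynomially stable. By the semigroup law, $\|T(t)(1+A)^{-l}\|$ would be integrable for some $l$. Then $R(i\xi)(1+A)^{-l}$ would be bounded in $\xi$, and so $\|R(i\xi_j,A_j)\|\lesssim\xi_j^{\,l}$. This is a contradiction.
\end{example}

\section{General resolvent growth}\label{sec:DC}

In this section no compactness is assumed.

\subsection{Decay on a dense set}

\begin{proof}[Proof of Theorem \ref{thm:DC}(1)]
Choose $b\ge2$ such that $\widetilde A:=A+b$ satisfies \eqref{eq:norm}, and form the operators $Q_\phi$ with $\widetilde A$. By \eqref{eq:M}, the resolvent of $\widetilde A$ is $O(M(|\Imag\lambda|))$ for $\Real\lambda\le b$. Apply Lemma \ref{lem:outer} with $k(s)=\log M(|s|+1)$. This gives $g_n\in H^\infty(\C_+)$ with $|g_n|\le1$ and $g_n(1)\to1$, such that $g_nR(\cdot,\widetilde A)$ is bounded for $1\le\Real\lambda\le b$.

Move the contour in Lemma \ref{lem:Q}(2) to $\Gamma_b$, and multiply by $e^{bt}$. The result is
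\[
T(t)Q_{g_n}=-\frac1{2\pi}\int_\R e^{-i\xi t}\frac{g_n(b+i\xi)}{(b+i\xi)^2}R(i\xi,A)\ud\xi.
\]
By the Riemann--Lebesgue lemma, $\|T(t)Q_{g_n}\|\to0$ as $t\to\infty$. Now Lemma \ref{lem:Q}(1) provides the dense set.
\end{proof}

\subsection{A semigroup whose nonzero orbits all grow}

We use a continuous family of Jordan blocks whose size at frequency $\xi$ is about $\log M(|\xi|)$. On the full space, vectors with bounded frequency support decay. We remove them by restricting to an invariant subspace which consists of jets of Hardy space functions.

\begin{proof}[Proof of Theorem \ref{thm:DC}(2)]
Let $\kappa:=e^5$ and
\[
m(\xi):=\big\lfloor\tfrac15\log M(\max(|\xi|-2\kappa,0))\big\rfloor\qquad(\xi\in\R).
\]
By assumption,
\begin{equation}\label{eq:div}
\int_\R\frac{m(\xi)}{1+\xi^2}\ud\xi=\infty.
\end{equation}
For $l\ge0$ let $U_l$ be the interior of $\{m\ge l\}$. The two sets differ by at most two points, and $U_0=\R$. Let $Y:=\bigoplus_{l\ge0}L^2(U_l)$. For $f\in Y$ and almost all $\xi$, we regard $f(\xi)=(f_0(\xi),\dots,f_{m(\xi)}(\xi))$ as a vector in $\C^{m(\xi)+1}$.

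Define a contraction $J$ on $Y$ by $(Jf)_0=0$ and $(Jf)_l=f_{l-1}|_{U_l}$ for $l\geq 1$. Set
\[
A:=1+i\xi-\kappa J,\qquad T(t)=e^{-t-i\xi t}e^{\kappa tJ}.
\]

\emph{The resolvent.} For $\Real\lambda\le0$, the inverse of $\lambda-A$ on the fiber over $\xi$ is
\[
\sum_{l=0}^{m(\xi)}(\lambda-1-i\xi)^{-l-1}(-\kappa J)^l.
\]
If $|\xi-\Imag\lambda|\ge2\kappa$, then its norm is at most $1$. Otherwise its norm is at most $2\kappa^{m(\xi)}\le2M(|\Imag\lambda|)$. So \eqref{eq:M} holds on $Y$.

\emph{The invariant subspace.} Let $X$ consist of all $f\in Y$ such that $f_0\in\mathcal FL^2(0,\infty)$ and
\[
f_l=\frac{(i\kappa)^l}{l!}f_0^{(l)}\quad\text{as distributions on }U_l\qquad(l\ge1).
\]
This subspace is closed. It is nonzero, as it contains the element with components $f_l=\kappa^l(2\kappa+i\xi)^{-l-1}$.

Multiplication by $e^{-i\xi t}$ preserves $\mathcal FL^2(0,\infty)$ for $t\ge0$. For $f\in X$, the Leibniz rule gives
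\[
\frac{(i\kappa)^l}{l!}(e^{-i\xi t}f_0)^{(l)}=e^{-i\xi t}\sum_{j=0}^l\frac{(\kappa t)^j}{j!}f_{l-j}\quad\text{on }U_l.
\]
Hence $T(t)X\subseteq X$ for $t\ge0$. Then $X$ is invariant under $R(\lambda)$ for $\Real\lambda$ sufficiently negative, and by analytic continuation for all $\lambda\in\overline{\C_-}$. So the restricted semigroup also satisfies \eqref{eq:M}.

\emph{The orbits.} Suppose that $f\in X$ satisfies $\|T(t)f\|\lesssim e^t$. Then
\[
h(\xi):=\sum_{j\ge0}e^{-2j}|(T(j)f)(\xi)|
\]
defines a function in $L^2(\R)$. Fix $\xi$ and write $m=m(\xi)$. On the fiber over $\xi$ one has $J^{m+1}=0$, and therefore
\[
(e^{1+i\xi}T(1)-1)^m=(e^{\kappa J}-1)^m=\kappa^mJ^m.
\]
Since $|J^mf(\xi)|=|f_0(\xi)|$, the binomial formula yields
\[
\kappa^m|f_0(\xi)|\le\sum_{j=0}^m\binom mje^j|(T(j)f)(\xi)|\le(1+e^3)^mh(\xi)\le e^{4m}h(\xi).
\]
Thus $|f_0|\le e^{-m}h$ almost everywhere, so that $\log^-|f_0|\ge m-\log^+h$. By \eqref{eq:div}, $f_0$ violates \eqref{eq:logint}. Hence $f_0=0$, and then $f=0$ by the definition of $X$. It follows that $\omega(f)\ge1$ for every nonzero $f\in X$.
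\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BEPS} A. B\'atkai, K.-J. Engel, J. Pr\"uss and R. Schnaubelt, Polynomial stability of operator semigroups, \emph{Math. Nachr.} 279 (2006).

\bibitem{BD} C. Batty and T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008).

\bibitem{BHM} C. Batty, M. Haase and J. Mubeen, The holomorphic functional calculus approach to operator semigroups, \emph{Acta Sci. Math. (Szeged)} 79 (2013).

\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010).

\bibitem{CST} R. Chill, D. Seifert and Y. Tomilov, Semi-uniform stability of operator semigroups and energy decay of damped waves, \emph{Philos. Trans. Roy. Soc. A} 378 (2020).

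\bibitem{DS} E. B. Davies and B. Simon, Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle, \emph{J. Approx. Theory} 141 (2006).

\bibitem{DRV} C. Deng, J. Rozendaal and M. Veraar, Improved polynomial decay for unbounded semigroups, arXiv:2407.09323.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{DuS} N. Dunford and J. T. Schwartz, \emph{Linear operators, Part II}, Interscience, 1963.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{Henry} D. Henry, Small solutions of linear autonomous functional differential equations, \emph{J. Differential Equations} 8 (1970).

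\bibitem{HP} E. Hille and R. S. Phillips, \emph{Functional analysis and semi-groups}, Amer. Math. Soc., 1957.

\bibitem{KVL} M. A. Kaashoek and S. M. Verduyn Lunel, \emph{Completeness theorems and characteristic matrix functions}, Birkh\"auser, 2022.

\bibitem{LM} Yu. I. Lyubich and V. I. Matsaev, On operators with a separable spectrum, \emph{Mat. Sb.} 56 (1962).

\bibitem{Renardy93} M. Renardy, On the type of certain $C_0$-semigroups, \emph{Comm. Partial Differential Equations} 18 (1993).

\bibitem{Renardy94} M. Renardy, On the linear stability of hyperbolic PDEs and viscoelastic flows, \emph{Z. Angew. Math. Phys.} 45 (1994).

\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, Optimal rates of decay for operator semigroups on Hilbert spaces, \emph{Adv. Math.} 346 (2019).

\bibitem{RV} J. Rozendaal and M. Veraar, Stability theory for semigroups using $(L^p,L^q)$ Fourier multipliers, \emph{J. Funct. Anal.} 275 (2018).

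\bibitem{SC} G. Santana and S. L. Carvalho, Refined decay rates of $C_0$-semigroups on Banach spaces, \emph{J. Evol. Equ.} 24 (2024).

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Stefanov} P. Stefanov, Quasimodes and resonances: sharp lower bounds, \emph{Duke Math. J.} 99 (1999).

\bibitem{TZ} S.-H. Tang and M. Zworski, From quasimodes to resonances, \emph{Math. Res. Lett.} 5 (1998).

\bibitem{VL} S. M. Verduyn Lunel, The closure of the generalised eigenspace of a class of infinitesimal generators, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 117 (1991).

\bibitem{WW} L. Weis and V. Wrobel, Asymptotic behavior of $C_0$-semigroups in Banach spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996).

\bibitem{Wrobel} V. Wrobel, Asymptotic behavior of $C_0$-semigroups in $B$-convex spaces, \emph{Indiana Univ. Math. J.} 38 (1989).

\bibitem{Zabczyk} J. Zabczyk, A note on $C_0$-semigroups, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 23 (1975).

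\end{thebibliography}

\end{document}
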